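# Dissections for every monodromy: a bijective and enumerative extension of Ovsienko's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ovsienko described, by means of polygon dissections, the positive integer sequences whose continuant matrix is $\pm I$ or a square root of $-I$. We extend his theorem to every element and every conjugacy class of the modular group, and of every Hecke group. The description is bijective and gives explicit counts. For a class of infinite order, the number of solutions of given length and sum is a closed binomial expression. We also solve Ovsienko's enumeration problem for trace zero and prove his conjecture that each element of $\mathrm{PSL}(2,\mathbb Z)$ determines a unique dissection.

## 1. Introduction

Fix an integer $q\ge3$ and put $\lambda=2\cos(\pi/q)$. For $a=(a_1,\dots,a_n)\in\mathbb Z_{>0}^n$, $n\geq1$, define the *monodromy*
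$$M(a)=\begin{pmatrix}a_1\lambda&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_n\lambda&-1\\1&0\end{pmatrix}.$$
The classical case is $q=3$, $\lambda=1$. (Ovsienko multiplies in the opposite order, which amounts to reversing $a$.)

The *quiddity* of a dissection of a convex polygon lists the number of cells at each vertex. A dissection is *$q$-divisible* if the number of vertices of every cell is divisible by $q$.

### Previous results

For $q=3$, the following is known.

- Extending Conway and Coxeter [CC], Ovsienko [O, Theorem 1] proved that $M(a)=\pm I$ if and only if $a$ is the quiddity of a 3-divisible dissection. He also treated $M(a)^2=-I$, his "Problem III". Its solutions are the half-quiddities of those centrally symmetric 3-divisible dissections whose full monodromy is $-I$. Neither correspondence is bijective. He posed the enumeration problem and listed solutions of Problem III for $n\le6$.
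- Conley and Ovsienko [CO1] made the case $M(a)=\pm I$ bijective, using "maximally open" dissections, and counted its solutions. In [CO2] they ask whether quiddities of other classes of dissections have similar interpretations.
- Morier-Genoud and Ovsienko [MO] determined the shortest solution of $M(a)=\pm A$ for every $A\in\mathrm{SL}(2,\mathbb Z)$. Mabilat described all solutions by dissections for the two standard generators [M1]. He counted the solutions for these and five further matrices [M2].

For general $q$, sequences that generate *positive* friezes correspond to $q$-angulations of polygons [HJ], or of punctured discs, annuli and strips [BPT, BC, CHJ]. Some of these families are counted in [AB]. Positivity of the frieze is the restriction that Ovsienko's theorem removes, and we do not impose it.

### What is new

- Theorem 1 classifies the solutions bijectively for **every matrix, every conjugacy class and every $q$**.
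- Theorem 2 gives the polygon form of the result for all elements of finite order. It contains both parts of Ovsienko's theorem and proves the conjecture of [O, §7.3].
- Theorem 3 counts the solutions for every matrix and every class.
- Theorem 4 counts, exactly and asymptotically, the solutions of $\operatorname{tr}M(a)=t$ for $q=3$ and every integer $t\ne\pm2$.

The openness condition below is adapted from [CO1]. The proofs use excursion and last-exit decompositions of walks on a tree, which are standard tools for free products (see [W]). They do not rely on the classification results above.

## 2. Statements

Put
$$U=\begin{pmatrix}\lambda&-1\\1&0\end{pmatrix},\qquad S=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad U^q=S^2=-I.$$
Let $\Gamma=\langle U,S\rangle$. The Hecke group $G=\Gamma/\{\pm I\}$ is the free product $\langle U\rangle*\langle S\rangle\cong\mathbb Z/q*\mathbb Z/2$. For $q=3$ it is $\mathrm{PSL}(2,\mathbb Z)$.

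We use the normal form and conjugacy theorems for free products [LS, IV.1]. Every element of $G$ has a unique expression
$$U^{j_0}SU^{j_1}\cdots SU^{j_r},\qquad r\ge0,\quad 1\le j_0,j_r\le q,\quad 1\le j_i<q\ \ (0<i<r).\tag{1}$$
The nontrivial conjugacy classes are those of $U^j$ for $1\le j<q$, of $S$, and of the infinite-order elements
$$SU^{j_1}\cdots SU^{j_r},\qquad r\ge1,\quad 1\le j_i<q.\tag{2}$$
In (2), the class determines $(j_1,\dots,j_r)$ up to rotation.

### Diagrams

Mark the *vertices* $1,\dots,n$ on the real axis, and call the intervals between consecutive vertices *segments*. A *finite diagram* consists of pairwise non-crossing curves in the upper half-plane, of two kinds:

- *arcs*, joining vertices at distance at least 2, with at most one arc for each pair;
- *rays*, going from a vertex up to infinity, with finitely many parallel rays allowed at a vertex.

An *$n$-periodic diagram* is defined in the same way on the vertex set $\mathbb Z$, and is required to be invariant under translation by $n$. It can be viewed as a dissection of a punctured $n$-gon, with the rays ending at the puncture. In a periodic diagram, all objects are counted per period.

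The curves cut the half-plane into *cells*. Directly under each arc lies an *inner* cell. The unbounded cells are *outer*. The *size* of a cell is its number of corners at vertices. (In a periodic diagram without rays, the size of the single outer cell is counted per period.) The *quiddity* is $(a_1,\dots,a_n)$, where $a_i$ is the total number of corners at $i$. A diagram is *$q$-divisible* if all its inner cells have size divisible by $q$.

Number the corners of a cell from left to right. Consecutive corners are joined by a *lower side*, which is a segment or an arc. A cell with finitely many corners is *open* if the lower sides following its corners number $q,2q,3q,\dots$, whenever they exist, are segments.

Write the size of each cell as $j+q\ell$ with $1\le j\le q$. Call $j$ its *residue* and $\ell$ its *excess*. Throughout, $r$ is the number of rays, $c$ the number of arcs, and $k$ the total excess of all cells.

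**Definition.** A $q$-divisible diagram is *normal* if every inner cell is open, every outer cell bounded on the left by a ray is open, and the following condition holds.

- *Finite case:* no cell between two rays has size divisible by $q$.
- *Periodic case:* the diagram has one of three types.
  - (A) $r=0$, and the outer size is not divisible by $q$.
  - (B) $r$ is odd, and all outer sizes are divisible by $q$.
  - (C) $r\ge1$, and no outer size is divisible by $q$.

**Theorem 1.**

(i) *The quiddity map is a bijection from normal finite diagrams on $n$ vertices to $\mathbb Z_{>0}^n$. If the outer residues are $j_0,\dots,j_r$ from left to right, then*
$$M(a)=(-1)^k\,U^{j_0}SU^{j_1}\cdots SU^{j_r}.\tag{3}$$

(ii) *The quiddity map is a bijection from normal $n$-periodic diagrams to $\{a\in\mathbb Z_{>0}^n: M(a)\ne\pm I\}$. In terms of the outer residues, $M(a)$ is conjugate in $\Gamma$ to*
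$$(-1)^kU^j\quad(r=0),\qquad\qquad(-1)^kSU^{j_1}\cdots SU^{j_r}\quad(r\ge1).\tag{4}$$

Thus prescribing the element (1) means prescribing the outer residues of a finite diagram. Types A, B and C correspond to the classes of $U^j$, of $S$, and of (2).

For example, let $q=3$. The periodic diagram of $(1,1,1,1,2,3)$ has one arc, from $0$ to $5$, and one ray, at $0$. It has type B. The periodic diagram of $(3)$ has two rays at each vertex and outer sizes $1,2$. It has type C.

**Theorem 2.**

(i) *$M(a)=\pm I$ if and only if $a$ is the quiddity of a $q$-divisible dissection of the $n$-gon. In that case $M(a)=(-1)^{k+1}I$, where $k$ is the total excess of the dissection.*

(ii) *Let $h\ge2$. Then $M(a)$ has order exactly $h$ in $G$ if and only if the $h$-fold repetition of $a$ is the quiddity of a $q$-divisible dissection of the regular $hn$-gon that is invariant under rotation of order $h$, and whose centre lies either*

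- *on a diagonal (which forces $h=2$), or*
- *inside a cell of size $hm$, where $m$ has order $h$ in $\mathbb Z/q$.*

(iii) *Let $q=3$. Call a sequence reduced if it has no consecutive entries $b,1,b'$ with $b,b'>1$, and no consecutive entries $b,1,1,b'$. The concatenation of reduced sequences representing $g$ and $g^{-1}$ in $G$ is the quiddity of exactly one 3-divisible dissection.*

For $q=3$, part (ii) replaces the algebraic side condition in Ovsienko's Problem III by a geometric one: the dissection must contain a diameter. It also shows that trace $\pm1$ corresponds to threefold symmetry with a central cell of size not divisible by 9. Part (iii) is Ovsienko's conjecture.

No other set of cell sizes admits a statement like (i). Suppose that the quiddities of dissections with cell sizes in a nonempty set $\Sigma$ are exactly the solutions of $\gamma_{a_1}\cdots\gamma_{a_n}=1$, for some elements $\gamma_1,\gamma_2,\dots$ of a group. Testing $(1,\dots,1)$ shows that $\Sigma$ is the set of positive multiples of the order of $\gamma_1$.

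### Counting

Put $d(a)=\sum(a_i-1)$. For integers $J,r,c,k\ge0$, set $N=J+(q-1)(c+k)$ and
$$\beta(J,r;c,k)=\frac1N\binom Nc\left[J\binom{r+c+k-1}{k}+(q-1)\,r\binom{r+c+k-1}{k-1}\right].$$
We use the conventions $\binom x0=1$, $\binom x{-1}=0$, and $\beta=1$ when $N=0$.

**Theorem 3.** *The number of $a\in\mathbb Z_{>0}^n$ whose monodromy is a prescribed element of $G$, or lies in a prescribed conjugacy class of $G$, is as follows. In (a)–(c) we also fix $d=d(a)$. There are no solutions unless $(n,d)$ has the stated form for some integers $c,k\ge0$.*

(a) *For the element (1), put $J=\sum_{i=0}^r(j_i-1)$. If $d=r+2c$ and $n=1+J+(q-2)c+qk$, the number is*
$$\sum_{\ell=0}^k\beta(J+q\ell,r;c,k-\ell).$$

(b) *For the class of (2), put $J=\sum_{i=1}^r(j_i-1)$, and let $\mu$ be the number of the $r$ rotations that fix $(j_1,\dots,j_r)$. If $d=r+2c$ and $n=J+(q-2)c+qk$, the number is*
$$\frac n\mu\,\beta(J,r;c,k).$$

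(c) *For the class of $U^j$, $1\le j<q$, if $d=2c$ and $n=j+(q-2)c+qk$, the number is*
$$\sum_{i=0}^k\frac{n}{n+c-i}\binom{n+c-i}{c}\binom{c+i-1}{i}.$$

(d) *For the class of $S$, the number is*
$$\sum\frac ns\binom{(q-1)s}{c}\binom sk,\qquad s=r+c+k.$$
*The sum is over odd $r\ge1$ and $c,k\ge0$ with $n=(q-1)s-c+k$. Each summand counts the solutions whose normal periodic diagram has the parameters $r,c,k$.*

In every case $k$ is the total excess, so (3) and (4) also determine the sign of the matrix. For the identity, (a) counts the quiddities of $q$-divisible dissections. The case $q=3$ of that count is the main result of [CO1].

For $q=3$, put $R=US=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $L=U^2S=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.

**Theorem 4.** *Let $q=3$, and let $T_n(t)$ be the number of $a\in\mathbb Z_{>0}^n$ with $\operatorname{tr}M(a)=t$.*

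(i) *The number of solutions of Problem III is*
$$T_n(0)=\sum_{\substack{1\le s<n\\ n-s\text{ odd}}}\frac ns\sum_{0\le k<(n-s)/2}\binom sk\binom{2s}{n-k}.$$

(ii) *For $t=\pm1$, $T_n(t)$ is the sum of the numbers in Theorem 3(c) over all $j,c,k$ with $n=j+c+3k$ and $(-1)^{j+k-1}=t$. For $|t|\ge3$,*
$$T_n(t)=\sum_W\frac n{r_W}\sum_{\substack{0\le 3k\le n-J_W\\(-1)^k=\operatorname{sgn}t}}\beta(J_W,r_W;\,n-J_W-3k,\,k).$$
*Here $W$ runs over the finitely many words in $R,L$ of trace $|t|$, $r_W$ is the length of $W$, and $J_W$ is its number of letters $L$.*

(iii) *For every integer $t\ne\pm2$ we have $T_n(t)\sim\kappa_t\,\rho^{-n}n^{-1/2}$, where $\kappa_t=\kappa_{-t}>0$ and $\rho\approx0.237287$ is independent of $t$.*

For $n=2,\dots,10$, part (i) gives
$$2,\ 6,\ 20,\ 75,\ 290,\ 1134,\ 4472,\ 17772,\ 71072.$$
This corrects the value 278 given for $n=6$ in [O, §4.3] and in OEIS A293492. The list in [O] omits the twelve rotations and reflections of $(1,1,1,1,2,3)$. These are solutions because $U^3=-I$ and $\operatorname{tr}M(1,2,3)=0$.

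## 3. Diagrams as bracketed words

The $i$-th factor of $M(a)$ equals $(US)^{a_i-1}U$. Hence $M(a)$ is the value of the word
$$w(a)=(US)^{a_1-1}U\ (US)^{a_2-1}U\cdots(US)^{a_n-1}U.$$
A *block* is a finite word in $U,S$ that begins and ends with $U$ and has no factor $SS$. Cutting between adjacent letters $U$ shows that every block is $w(a)$ for a unique $a$.

Given a diagram with quiddity $a$, travel from left to right just above the axis. Write $U$ for each corner and $S$ for each arc end or ray. The result is $w(a)$ in the finite case, and $\cdots w(a)w(a)\cdots$ in the periodic case. Segments correspond to factors $UU$.

The arcs define a *bracketing* of this word. By this we mean a set of disjoint pairs of letters $S$, such that every $S$ strictly inside a pair belongs to a pair nested in it. The factor running from one letter of a pair to the other is a *bracket*. The dictionary is as follows.

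- The unpaired letters $S$ are the rays.
- The corners of an inner cell are the letters $U$ in its bracket that lie in no smaller bracket.
- The outer corners are the letters $U$ in no bracket. The rays separate them into cells.
- Consecutive corners of a cell are either adjacent letters or are separated by exactly one bracket, since $SS$ does not occur.

Conversely, take a finite or periodic bracketing in which every inner cell has at least three corners. Each such cell has at least two lower sides. By induction, each pair joins vertices at distance at least 2, and at greater distance than any pair nested in it. So the bracketing comes from a unique diagram. We therefore identify $q$-divisible diagrams with $q$-divisible bracketings.

In a periodic bracketing, a bracket cannot contain a translate of itself. Brackets therefore have bounded length, and outer corners exist.

**Lemma 5.** *Formulas (3) and (4) hold for every $q$-divisible diagram, normal or not.*

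*Proof.* An innermost bracket of excess $\ell$ has value $SU^{q(\ell+1)}S=(-1)^\ell I$. Delete the brackets from the inside out. Each outer cell then contributes $U^{j+q\ell}=(-1)^\ell U^j$. This proves (3).

In the periodic case, apply the same argument to one period starting at a ray, or at an outer corner if there are no rays. This word is a cyclic shift of $w(a)$, so its value is conjugate to $M(a)$. ∎

## 4. Proof of Theorem 1

### Walks on the tree

Let $\mathcal T$ be the graph whose vertices are the cosets $g\langle U\rangle$ in $G$. For each $g\in G$ it has a directed edge $e(g)$ from $g\langle U\rangle$ to $gS\langle U\rangle$, whose reverse is $e(gS)$. By the normal form (1), $\mathcal T$ is a tree. The $q$ edges leaving $g\langle U\rangle$ are $e(gU^i)$ for $i\in\mathbb Z/q$. The group $G$ acts freely on directed edges.

Read a word from an initial *state* in $G$, multiplying the state on the right by each letter. The cosets of the states form a walk on $\mathcal T$. A letter $U$ stays at the current vertex. A letter $S$ read in state $g$ crosses $e(g)$. This gives the following rule.

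> **Turning rule.** Suppose that $SvS$ is a factor and $v=U^i$ in $G$. Then the second $S$ starts at the vertex where the first arrives. It crosses the same edge as the first if and only if $q\mid i$.

A block is *closed* if its walk ends where it starts, that is, if its value lies in $\langle U\rangle$. The *back edge* of a block read from state $g$ is the undirected edge underlying $e(g)$. If the block is preceded by an $S$, this is the edge that $S$ has just crossed. Whether a block crosses its back edge does not depend on $g$.

An *excursion* from a vertex $x$ is a factor that leaves $x$ with its first letter and first returns to $x$ with its last letter. Since $\mathcal T$ is a tree, these two letters cross the same edge. By the turning rule, the excursions in our words are exactly the factors $SvS$ in which $v$ is a block that equals $1$ in $G$ and does not cross its back edge.

**Lemma 6.** *A block $v$ is closed if and only if it has a $q$-divisible bracketing without rays in which all inner cells are open. This bracketing is unique, and:*

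(a) *its outer corners are exactly the letters $U$ read at the starting vertex;*

(b) *every bracket is an excursion;*

(c) *its outer cell is open if and only if $v$ does not cross its back edge.*

*Proof.* We use induction on the length of $v$. Let $g$ be the initial state and $x=g\langle U\rangle$.

Suppose such a bracketing is given. Write
$$v=UE_1UE_2\cdots E_{m-1}U,\tag{5}$$
where the displayed letters $U$ are the outer corners, and each $E_i$ is empty or a maximal bracket $Sv_iS$.

In the induced bracketing of $v_i$, the outer cell is open and has size divisible by $q$. So $v_i=1$ in $G$ by Lemma 5, and $v_i$ does not cross its back edge by induction. Thus each nonempty $E_i$ is an excursion from $x$, with value $1$ in $G$. It follows that $v$ is closed and that (a) holds, and (b) follows by induction. By (a), the decomposition (5) is determined by $v$, so uniqueness also follows by induction.

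The state just before $E_i$ is $gU^i$. Hence the only edge at $x$ crossed by a nonempty $E_i$ is the one underlying $e(gU^i)$. Therefore $v$ crosses its back edge exactly when $E_i$ is nonempty for some $i$ divisible by $q$. This is (c).

Conversely, let $v$ be closed. It splits into letters $U$ read at $x$ and excursions from $x$. No two excursions are adjacent, since $SS$ does not occur. So $v$ has the form (5), where each $v_i$ equals $1$ in $G$ and does not cross its back edge. By induction, $v_i$ has a $q$-divisible bracketing without rays in which all cells, including the outer one, are open. Its outer size is divisible by $q$, by Lemma 5. Pairing the two ends of each nonempty $E_i$ completes the required bracketing. ∎

Consider a finite diagram, or a periodic diagram with rays. The rays cut the word into blocks, one for each outer cell. By Lemma 6, a normal diagram is determined by its quiddity and by which letters $S$ are rays. Moreover, a choice of rays (periodic, in the periodic case) extends to a normal diagram exactly when:

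- all the blocks are closed;
- no block following a ray crosses its back edge;
- the values $U^j$ of the blocks satisfy the residue conditions in the definition of normality.

The next lemma locates the rays. A *geodesic* is a path without backtracking.

**Lemma 7.** *Consider a factorization into blocks $v_0Sv_1\cdots Sv_r$, or a bi-infinite factorization $\cdots Sv_iSv_{i+1}\cdots$. Let $f_i$ be the directed edge crossed by the displayed $S$ before $v_i$. The following are equivalent.*

1. *All $v_i$ are closed, no $v_i$ following a displayed $S$ crosses its back edge, and no $v_i$ between two displayed letters $S$ equals $1$ in $G$.*
2. *The $f_i$ form a geodesic, which in the finite case joins the endpoints of the walk, and each displayed $S$ is the last crossing of its edge in either direction.*

*Proof.* Assume 1. By the turning rule, the $f_i$ form a geodesic as required. Let $\mathcal T_i$ be the half-tree into which $f_i$ points, so that $\mathcal T_{i+1}\subset\mathcal T_i$. During $v_i$ the walk stays in $\mathcal T_i$, and the same holds for each later index. So after the $i$-th displayed $S$, the walk never leaves $\mathcal T_i$.

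Assume 2. Each $v_i$ starts and ends at the same vertex of the geodesic, and it does not cross $f_i$. If it lies between two displayed letters $S$, the turning rule gives $v_i\ne1$. ∎

### Part (i)

The walk of $w(a)$ crosses every edge of the geodesic joining its endpoints. The last crossings of these edges are in the forward direction and occur in order. By Lemmas 6 and 7, they form the unique choice of rays that gives a normal diagram. Formula (3) is Lemma 5.

### Part (ii)

Let $g$ be the image of $M(a)$ in $G$. Read $\cdots w(a)w(a)\cdots$ with state $1$ at the start of one copy of $w(a)$. Shifting the word by one period then acts on the walk by $g$.

If a normal periodic diagram exists, Lemma 5 shows that $g\ne1$. So assume $g\neq 1$. Exactly one of the following holds.

- (A) $g$ is conjugate to some $U^j$ and fixes a vertex $x$. This vertex is unique, because $G$ acts freely on directed edges.
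- (B) $g$ is conjugate to $S$ and reverses an edge $f$. It preserves no other edge, because it exchanges the two sides of $f$.
- (C) $g$ has infinite order, so it fixes no vertex and reverses no edge. It then preserves a unique bi-infinite geodesic, its *axis*, and acts on it by a nonzero translation [S, I.6.4].

By Lemma 5, a normal diagram must have the type with the same letter. We show that there is exactly one in each case.

*Case A.* In a diagram of type A, apply Lemma 6 to the factor running from any outer corner to any later one. All outer corners are therefore read at the same vertex. By periodicity this vertex is fixed by $g$, so it is $x$. By Lemma 6(a), the outer corners are exactly the letters $U$ read at $x$, and the bracketing between them is forced. This proves uniqueness.

For existence, note that the walk visits $x$. Otherwise it would stay in one component of $\mathcal T\setminus\{x\}$. Then $g$ would preserve that component, and so would fix a directed edge at $x$.

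Each visit to $x$ includes a letter $U$, since $SS$ does not occur. Apply Lemma 6 to the factor running from each such letter to the next, inclusive. The resulting bracketing is periodic and $q$-divisible, and it has open inner cells and no rays. Its outer size is not divisible by $q$, because $g\ne1$.

*Case B.* In a diagram of type B, the turning rule shows that all rays cross the same edge. By periodicity $g$ preserves this edge, so it is $f$. The blocks between rays do not cross $f$, which is their back edge. Hence the rays are exactly the crossings of $f$. This proves uniqueness.

Conversely, one period of the walk starts and ends on opposite sides of $f$, so it crosses $f$ an odd number of times. Take all crossings of $f$ as rays. A block between consecutive rays is closed and does not cross its back edge. By the turning rule it equals $1$ in $G$. Lemma 6 now gives a normal diagram of type B.

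*Case C.* By Lemma 7, the rays of a diagram of type C are the last crossings of the edges of a bi-infinite geodesic. This geodesic is $g$-invariant, so it is the axis. This proves uniqueness.

Conversely, nearest-point projection onto the axis commutes with $g$. So the projection of the walk advances by a fixed positive distance in each period, and runs from one end of the axis to the other. Every edge of the axis therefore has a last crossing. These crossings are forward, occur in order, and form a periodic set. Lemmas 6 and 7 give a normal diagram of type C.

Formula (4) is Lemma 5. ∎

## 5. Proof of Theorem 2

**Part (i).** Joining vertex $n$ to vertex $1$ identifies dissections of the $n$-gon with finite diagrams that have no rays and have outer size at least 3. If $M(a)=\pm I$, then Theorem 1(i) and the uniqueness of (1) give $r=0$ and $j_0=q$. So the normal diagram is a $q$-divisible dissection. The converse and the sign follow from Lemma 5.

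**Part (ii).** Suppose $M(a)$ has order $h\ge2$ in $G$. Its normal periodic diagram has type A or B.

In type A, let $m$ be the outer size. By (4), $m$ has order $h$ in $\mathbb Z/q$. Wrap $h$ periods of the diagram around a circle. The outer cell becomes a central cell of size $hm$, a positive multiple of $q$. This is the required dissection.

In type B we have $h=2$. If $r\ge3$, replace two consecutive rays by an arc joining their feet, and do the same for all their translates. One outer cell becomes inner, and its two neighbours merge. The quiddity is unchanged and all sizes remain divisible by $q$. Repeat until there is one ray per period, say at $i$. The part between the rays at $i$ and $i+n$ is a $q$-divisible dissection of the polygon $i,\dots,i+n$. Glue two copies of it, related by a half-turn, along the side $(i,i+n)$.

Conversely, unroll a symmetric dissection about its centre to get a $q$-divisible $n$-periodic diagram. A central cell of size $hm$ gives no rays and outer size $m$. A diameter gives one ray per period and an outer size divisible by $q$. By Lemma 5, $M(a)$ is conjugate to $\pm U^m$ or to $\pm S$, respectively. Its order in $G$ is therefore $h$.

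**Part (iii).** We first prove a general criterion.

**Proposition 8.** *Let $M(a)=\pm I$. Then $a$ is the quiddity of exactly one $q$-divisible dissection if and only if the walk of $w(a)$ crosses no edge more than twice.*

*Proof.* In any $q$-divisible diagram, the two ends of an arc cross the same edge, by Lemma 5 and the turning rule. If no edge is crossed more than twice, the pairing is therefore forced.

Suppose that some edge $f$ is crossed more than twice. By Lemma 6(b), the normal dissection pairs consecutive crossings of $f$. In particular it pairs the first with the second. Choose a segment under this arc, and renumber the polygon cyclically so that this segment becomes the side $(n,1)$. We obtain the same closed walk with a new starting point. The new normal dissection pairs the old second crossing of $f$ with the old third. It is therefore a different dissection with the same quiddity. ∎

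Now let $q=3$. A factor $SU^iS$ of $w(a)$ with $i\ge3$ corresponds to a run of $i-2$ entries equal to 1, between two entries greater than 1. So in the word of a reduced sequence, only $i=1,2$ occur. By the turning rule, its walk follows a geodesic. A concatenation of two geodesics crosses no edge more than twice, and Proposition 8 applies. ∎

## 6. Proof of Theorem 3

By Theorem 1 it suffices to count normal diagrams. Give weight $z$ to each segment, $y$ to each letter $S$, and $u$ to each unit of excess. The exponent of $y$ is then $d=r+2c$.

Let $P$ be the generating function of a lower side together with everything beneath it. An open cell of size $j+q\ell$ has $j-1+q\ell$ lower sides. Exactly $\ell$ of them must be segments, and the others are unrestricted. So open cells of residue $j$, together with everything beneath them, have generating function
$$F_j=\sum_{\ell\ge0}(uz)^\ell P^{\,j-1+(q-1)\ell}=\frac{P^{j-1}}{1-uzP^{q-1}}.$$
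A lower side is either a segment or an arc over an open cell of residue $q$. Hence
$$P=z+y^2F_q=z+\frac{y^2P^{q-1}}{1-uzP^{q-1}}.\tag{6}$$

**Lemma 9.** *For $J,r\ge0$,*
$$\frac{P^J}{(1-uzP^{q-1})^r}=\sum_{c,k\ge0}\beta(J,r;c,k)\,y^{2c}u^kz^{J+(q-2)c+qk}.$$

*Proof.* Treat $\xi=uz$ as an independent variable, and put
$$\theta=\xi z^{q-1},\qquad \varphi(z)=\frac{z^{q-1}}{1-\theta},\qquad \psi(z)=\frac{z^J}{(1-\theta)^r}.$$
Then $P=z+y^2\varphi(P)$. For $c\ge1$, Lagrange's formula gives
$$[y^{2c}]\,\psi(P)=\frac1{c!}\,\partial_z^{\,c-1}\big(\psi'(z)\varphi(z)^c\big),$$
where
$$\psi'\varphi^c=z^{J-1+(q-1)c}\left(\frac{J}{(1-\theta)^{r+c}}+\frac{(q-1)r\,\theta}{(1-\theta)^{r+c+1}}\right).$$
The coefficient of $\xi^k$ in this expression is $z^{N-1}$ times the square bracket in the definition of $\beta$. Also,
$$\frac1{c!}\,\partial_z^{\,c-1}z^{N-1}=\frac1N\binom Nc z^{N-c}.$$
Substituting $\xi=uz$ gives the exponent $N-c+k=J+(q-2)c+qk$.

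For $c=0$ the coefficient is $\binom{r+k-1}{k}$. This equals $\beta(J,r;0,k)$, because $r\binom{r+k-1}{k-1}=k\binom{r+k-1}{k}$. ∎

**(a)** A finite diagram has $n-1$ segments, and its leftmost outer cell need not be open. So the generating function, with $z$ marking $n$, is
$$z\,\frac{P^{j_0-1}}{1-uP^q}\prod_{i=1}^r(yF_{j_i})=zy^r\sum_{\ell\ge0}u^\ell\,\frac{P^{J+q\ell}}{(1-uzP^{q-1})^r}.$$
Now apply Lemma 9.

**(b)** In a diagram of type C for this class, mark a ray, modulo the period, from which the residues read $j_1,\dots,j_r$. There are $\mu$ choices. A marked diagram is equivalent to the following data:

- the foot of the marked ray in $\mathbb Z/n$;
- a list of $r$ open cells of these residues, with everything beneath them, having $n$ segments in total.

So the generating function is $z\partial_zH_C$, where
$$H_C=\frac1\mu\prod_{i=1}^r(yF_{j_i})=\frac{y^r}{\mu}\,\frac{P^J}{(1-uzP^{q-1})^r}.$$
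Here and below, $\partial_z$ acts with $u$ and $y$ fixed. Now apply Lemma 9.

**(c)** In a diagram of type A with outer size $m$, mark one of the $m$ outer corners. The same argument gives the generating function $z\partial_zH_A$, where
$$H_A=\sum_{\ell\ge0}\frac{u^\ell P^{j+q\ell}}{j+q\ell}.$$
Let $i=k-\ell$ be the total excess of the inner cells, and put $m=j+q\ell$. The corresponding contribution is $\frac nm\beta(m,0;c,i)$. Here $N=n+c-i$, which gives the stated summand.

**(d)** Marking one of the $r$ rays gives the generating function $z\partial_zH_B$, where
$$H_B=\sum_{r\text{ odd}}\frac{(yF_q)^r}{r}.$$
Apply Lemma 9 with $J=(q-1)r$, so that $N=(q-1)s$. By Pascal's identity,
$$\frac nr\,\beta\big((q-1)r,r;c,k\big)=\frac ns\binom{(q-1)s}{c}\binom sk.\qquad∎$$

## 7. Proof of Theorem 4

**Part (i).** For $q=3$, trace zero characterizes the class of $S$. In Theorem 3(d) we have $c=2s+k-n$ and $r=n-s-2k$. Substituting gives the formula.

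**Part (ii).** The elements of trace $\pm1$ form the classes of $U$ and $U^2$, whose traces are $1$ and $-1$. So the first claim follows from (4).

The matrix (2) is conjugate in $\Gamma$ to $W=U^{j_1}S\cdots U^{j_r}S$. This is a word of length $r$ in $R,L$ with $J$ letters $L$. By (4), $\operatorname{tr}M(a)=(-1)^k\operatorname{tr}W$, and $\operatorname{tr}W>0$. Each class gives exactly $r/\mu$ distinct words $W$. Summing Theorem 3(b) over the classes therefore gives the formula.

The sum is finite. A word of trace at least 3 contains both letters, so its matrix has positive entries. Only finitely many such matrices have determinant 1 and a given trace, and distinct words give distinct matrices by the normal form.

**Part (iii).** Put $y=1$, and let $P_\pm(z)$ be the solutions of (6) for $u=\pm1$. Then $P_+=\Phi(z,P_+)$, where
$$\Phi(z,p)=z+\frac{p^2}{1-zp^2}.$$
This function has nonnegative coefficients and is analytic for $|z|,|p|<1$.

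The system $\Phi(\rho,\nu)=\nu$, $\Phi_p(\rho,\nu)=1$ reduces to
$$\rho=\nu-\frac{\nu^2}{\sqrt{2\nu}},\qquad 1-\nu^3+\frac{\nu^4}{\sqrt{2\nu}}=\sqrt{2\nu}.$$
By the intermediate value theorem it has a solution with $0.4<\nu<0.5$. Numerically $(\rho,\nu)\approx(0.237287,\,0.452578)$. These are the constants that appear in [CO1].

The series $P_+=z+z^2+2z^3+\cdots$ is aperiodic. By the smooth implicit-function theorem [FS, Theorem VII.3], $\rho$ is its unique dominant singularity, and in a $\Delta$-domain
$$P_+(z)=\nu-\gamma\sqrt{1-z/\rho}+O(1-z/\rho),\qquad\gamma>0.$$

For $u=\pm1$, each of $H_A,H_B,H_C$ is analytic as a function of $(z,P)$ near the closed polydisc $|z|\le\rho$, $|P|\le\nu$. For $H_B$ this uses $|F_3|\le\nu-\rho<1$. For $u=1$, each has positive $P$-derivative at $(\rho,\nu)$, and so inherits the square-root singularity. Singularity analysis [FS, Chapter VI], together with the factor $n$ from $z\partial_z$, shows that each nontrivial class of $G$ has asymptotically $\kappa\rho^{-n}n^{-1/2}$ solutions, with $\kappa>0$ depending on the class.

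Setting $u=-1$ counts the same solutions with the sign $(-1)^k$. The coefficients of $P_-$ are bounded in absolute value by those of $P_+$. The bound is strict at $z^5$, where the coefficients are 13 and 15. So $P_-$ is continuous on $|z|\le\rho$ and satisfies $|P_-|<\nu$ there. The $P$-derivative of the right side of (6) therefore satisfies
$$\left|\frac{2P_-}{(1+zP_-^2)^2}\right|<\frac{2\nu}{(1-\rho\nu^2)^2}=1.$$
By the implicit function theorem, $P_-$ extends analytically to a disc of radius greater than $\rho$. The signed counts are thus exponentially smaller than the unsigned ones. Hence in each nontrivial class, each parity of $k$ accounts for asymptotically half of the solutions.

For $|t|\ne2$, the matrices of trace $\pm t$ form finitely many classes of $G$, all nontrivial. There is at least one, because $\operatorname{tr}S=0$, $\operatorname{tr}U=1$ and $\operatorname{tr}(R^{|t|-2}L)=|t|$ for $|t|\geq3$. For $t\ne0$, within each class the two signs of the trace correspond to the two parities of $k$, by (4). Summing over the classes proves (iii). ∎
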